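# Critical light scattering in liquids beyond the Lorentzian approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the dynamic correlation function of model H in two-loop order for all wave vectors, correlation lengths and frequencies on the critical isochore. The Rayleigh line is not Lorentzian, and its shape and half width follow from one positive three-mode integral. We determine the wing of the line to all orders. Its leading term is the Kawasaki integral of the exact static correlation function divided by the frequency dependent shear viscosity, and it decays as $\omega^{-1-d/z}$. The crossover of the wing and its two universal amplitudes are given in next-to-leading order. At the same order we obtain the frequency scale of the critical shear viscosity.

## I. Introduction

Close to the critical point of a liquid, order parameter fluctuations relax mainly by advection in the thermally excited shear flow. This process is described by model H [1] and is observed in the Rayleigh line $C(k,\omega)$. The half width $\omega_c$ of the line depends on the wave vector $k$ and the correlation length $\xi$. It behaves as $Dk^2$ for $k\xi\ll1$ and as $k^z$ for $k\xi\gg1$, and it takes the van Hove form in the background.

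The width was calculated in one-loop order by Kawasaki [2] and by Siggia, Halperin and Hohenberg [3]. Flossmann and Folk [4] extended the renormalization group (RG) result to the non-asymptotic region. They named two problems that require the next order: their line is always Lorentzian, and their viscosity fits the xenon data [5] only if the frequency is multiplied by 5.

Two-loop results are known for the exponents [6]. The most recent scaling functions, by Roth *et al.* [7], come from the functional RG. Their kinetic coefficients do not depend on frequency, so the line is again Lorentzian. Model H has also been simulated [8].

Within mode coupling theory, particular vertex and frequency corrections were estimated in Ref. [9]. Ferrell and co-workers recognized that the frequency dependent viscosity distorts the line, and treated the effect in the decoupled-mode approximation [10]. The resulting non-exponential decay has been observed [11].

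The aim of this paper is to replace these approximations by systematic results:

1. The complete two-loop line shape and half width in the whole $(k,\xi)$ plane, Eqs. (3.10) and (3.11).
2. The wing of the line to all loop orders, Eq. (3.12), with its crossover (3.16) and its amplitudes (3.18).
3. The two-loop frequency scale of the viscosity, Eq. (5.7).

We work in renormalized perturbation theory in $d=4-\epsilon$. The all-order result uses the expansion by regions [12]. It has the same status as the short-distance expansion of static correlations [13], and is not a non-perturbative theorem.

## II. The dynamic model

We set $k_BT=1$ and, as in Ref. [4], drop the inertia of the flow, which is irrelevant under renormalization. The order parameter $\phi$ and the transverse velocity $\mathbf v$ obey

$$\partial_t\phi+\mathbf v\cdot\nabla\phi=\Gamma_0\nabla^2\frac{\delta H}{\delta\phi}+\Theta_\phi,\qquad -\bar\eta_0\nabla^2\mathbf v=\mathcal T\Big[\frac{\delta H}{\delta\phi}\nabla\phi+\boldsymbol\Theta\Big].\tag{2.1}$$

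Here $\Theta_\phi$ and $\boldsymbol\Theta$ are thermal noises, $\mathcal T$ is the transverse projector, and

$$H=\int d^dx\,\Big[\tfrac12\tau_0\phi^2+\tfrac12(\nabla\phi)^2+\tfrac{u_0}{4!}\phi^4\Big].$$

This model is multiplicatively renormalizable [14]. We write $\kappa=1/\xi$, $x=k\xi$ and $\int_q=\int d^dq/(2\pi)^d$. The exact static correlation function is $\chi(k)$. The bare mode coupling is $g_0=K_d/\Gamma_0\bar\eta_0$, where $K_d$ is the area of the unit sphere divided by $(2\pi)^d$. Its renormalized value $g$ is the $f_t^2$ of Ref. [4].

Eliminating $\mathbf v$ leaves a Markov process for $\phi$ with detailed balance. Its generator $-\mathcal L$ is self-adjoint in the equilibrium ensemble, with

$$\langle Y^*\mathcal LY\rangle=\Gamma_0\int d^dx\,\Big\langle\Big|\nabla\frac{\delta Y}{\delta\phi}\Big|^2\Big\rangle+\sum_{\mathbf e}\frac1{\bar\eta_0q_{\mathbf e}^2}\Big\langle\Big|\int d^dx\,(\mathbf e\cdot\nabla\phi)\frac{\delta Y}{\delta\phi}\Big|^2\Big\rangle.\tag{2.2}$$

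The sum runs over orthonormal transverse plane waves $\mathbf e(\mathbf x)$ with wave number $q_{\mathbf e}$.

We apply Mori's projection, as is customary for Brownian suspensions [15]. Let $\mathcal P_\perp$ project orthogonally to the functions linear in $\phi$, and let $R_k=\mathcal P_\perp\mathcal L\phi_k$. The Laplace transform of the correlation function is then exactly

$$\hat C(k,s)=\frac{\chi(k)}{s+k^2\lambda(k,s)/\chi(k)},\qquad \lambda(k,s)=\Gamma_0+\frac{\mathcal K(k,\xi)}{\bar\eta_0}-\Sigma(k,s),\tag{2.3}$$

with

$$\mathcal K=\int_q\chi(\mathbf k-\mathbf q)\frac{\sin^2\theta}{q^2},\qquad k^2\Sigma=\langle R_k^*\,(s+\mathcal P_\perp\mathcal L\mathcal P_\perp)^{-1}R_k\rangle .\tag{2.4}$$

Here $\theta$ is the angle between $\mathbf k$ and $\mathbf q$. The first two terms of $k^2\lambda$ are Eq. (2.2) for $Y=\phi_k$. The spectrum is $C(k,\omega)=2\,\mathrm{Re}\,\hat C(k,-i\omega)$.

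Two frequencies must now be distinguished: the half width $\omega_c$, and the rate $\omega_0=k^2\lambda(k,0)/\chi$ used in Ref. [4]. By the spectral theorem, $C/2\chi$ is an average of Lorentzians $\gamma/(\gamma^2+\omega^2)\le1/2\omega$. Since $C(k,0)=2\chi/\omega_0$, we always have $\omega_c\le\omega_0$, with equality only for a single Lorentzian.

## III. The characteristic frequency and the line shape

### A. General expression in two-loop order

We consider the critical isochore with $T\ge T_c$. Inside the integrals we may put $\chi(p)=1/(p^2+\kappa^2)$, because corrections are of order $u_0^2$.

*The static term.* One Feynman parameter gives

$$\frac{\mathcal K}{K_d}=A_\epsilon\big\langle(\kappa^2+\beta k^2)^{-\epsilon/2}\big\rangle_\beta\equiv\frac{3}{4\epsilon}Q^{-\epsilon},\qquad A_\epsilon=\frac{d-1}{d}\,\frac{\pi/2}{\sin(\pi\epsilon/2)}.\tag{3.1}$$

The average is over $0<\beta<1$ with normalized weight proportional to $\beta(1-\beta)^{-\epsilon/2}$. Equation (3.1) defines a wave number $Q(k,\xi)$, for which

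$$\ln Q\xi=-\tfrac16+\tfrac12\big[(1-x^{-4})\ln(1+x^2)+x^{-2}\big]+O(\epsilon).\tag{3.2}$$

*The memory term.* $R_k$ is of first order in the couplings, where it equals the Wick-ordered cubic part of the drift in Eq. (2.1). Symmetrizing gives $R_k=\frac16\int_{p_1}\int_{p_2}V:\!\phi_{p_1}\phi_{p_2}\phi_{p_3}\!:$, with $\sum_i\mathbf p_i=\mathbf k$ and

$$V=\Gamma_0u_0k^2+\frac1{\bar\eta_0}\sum_{i=1}^3U_i,\qquad U_i=\frac{[\mathbf k\cdot\mathcal T(\mathbf q_i)\mathbf p_j]\,(p_j^2-p_l^2)}{q_i^2}.\tag{3.3}$$

Here $\mathbf q_i=\mathbf k-\mathbf p_i$ and $(i,j,l)$ is cyclic. Since $\Sigma$ is quadratic in $R_k$, the remaining average and the time evolution may be taken Gaussian. With $E_p=p^2(p^2+\kappa^2)$ and $E=\sum_iE_{p_i}$,

$$\Sigma(k,s)=\frac1{6k^2}\int_{p_1}\int_{p_2}\frac{V^2\,\chi(p_1)\chi(p_2)\chi(p_3)}{s+\Gamma_0E}.\tag{3.4}$$

This one square contains the viscosity insertion, the vertex and self-energy corrections, and the terms of order $u_0g_0$ and $u_0^2$.

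*Separation of the poles.* The poles of Eq. (3.4) can be read off at large $s$. Let $m=(s/2\Gamma_0)^{1/4}$. In units of $m$, the limit $s\to\infty$ is the limit $k,\kappa\to0$.

With $\mathbf r=(\mathbf p_2-\mathbf p_3)/2$ and $\mathbf q=\mathbf q_1$, we have $U_1=2(\mathbf k\cdot\mathcal T\mathbf r)(\mathbf q\cdot\mathbf r)/q^2$. The three squares $U_i^2$ therefore contribute

$$\frac1{\bar\eta_0^2}\int_q\chi(\mathbf k-\mathbf q)\frac{\sin^2\theta}{q^2}\,\Pi,\qquad \Pi=2\int_r\frac{r_\parallel^2r_\perp^2\,\chi(p_2)\chi(p_3)}{s+\Gamma_0E},$$

where $r_\parallel$ is the component along $\mathbf q$ and $r_\perp$ is one transverse component. At $q=k=\kappa=0$ the inner integral is

$$\Pi_c=\bar\eta_0g_0\frac{m^{-\epsilon}}{d(d+2)}\,\frac{\pi/4}{\sin(\pi\epsilon/4)}\equiv\bar\eta_0\frac{g_0M^{-\epsilon}}{24\epsilon}.\tag{3.5}$$

This defines a second wave number, $M=me^{-5/12}[1+O(\epsilon)]$.

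We split $\Pi=\Pi_c+(\Pi-\Pi_c)$. The first part gives $\mathcal K\Pi_c/\bar\eta_0^2$. In everything else the limit can be taken under the integral:

- $\Pi-\Pi_c$ vanishes as a power when $q,k,\kappa\to0$, which removes the logarithmic singularity at small $q$.
- Because $|U_1|\le kr^2/q$, the mixed products are at worst as singular as $1/p_i^2q_i$. This is integrable uniformly in $k$.
- The terms containing $u_0$ carry additional factors of $k$ and vanish.

Call the limit $\Sigma_c(s)$. The deviation from it has no pole, since it is smaller by a power at large momenta and $\Pi$ is the only divergent subintegral. The Appendix evaluates $\Sigma_c$. Altogether, for $s\to\infty$,

$$\frac{\lambda}{\Gamma_0}\simeq1+\frac{3g_0Q^{-\epsilon}}{4\epsilon}\Big[1-\frac{g_0M^{-\epsilon}}{24\epsilon}\Big]+\frac{g_0^2M^{-2\epsilon}}{64\epsilon^2}(1+c\epsilon+c'\epsilon^2),\qquad c=\frac{22\ln2-15}{4}.\tag{3.6}$$

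*Renormalization.* At the scale $\mu$ we put $\Gamma_0=Z_\Gamma\Gamma$ and $\bar\eta_0=Z_\eta\bar\eta$, with

$$Z_\Gamma=1-\frac{3g}{4\epsilon}-\frac{g^2}{64\epsilon^2}(1+c\epsilon+c'\epsilon^2),\qquad Z_\eta=1-\frac{g}{24\epsilon}-\frac{g^2}{64\epsilon^2}\Big(1+\frac{5\epsilon}{12}\Big).\tag{3.7}$$

The last term of $Z_\eta$ is derived in Sec. V. The pure number $c'$ has been absorbed into the non-universal $\Gamma$. It affects the flow only at third order, so its value is not needed.

All poles in Eq. (3.6) now cancel, including those multiplying $\ln s$. With the matching condition $\mu=Q$ the one-loop term disappears as well. What remains is $\lambda\simeq\Gamma(Q)[1+F_\infty(\sigma)]$, where $\sigma=s/\Gamma$ and

$$F_\infty(\sigma)=\frac{g^2}{64}(L^2-2cL),\qquad L=\ln\frac MQ=\frac14\ln\frac{\sigma}{2Q^4}-\frac5{12}.\tag{3.8}$$

Differences $\Sigma(k,s)-\Sigma(k,s')$ converge in $d=4$, so Eq. (3.8) fixes $\lambda$ at every frequency. Let $u$ be the renormalized value of $K_du_0\mu^{-\epsilon}$, and introduce the positive measure

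$$d\mathcal N=\frac{\big(uk^2+g\sum_iU_i\big)^2}{6k^2\prod_i(p_i^2+\kappa^2)}\;\frac{d^4p_1\,d^4p_2}{(2\pi^2)^2}.\tag{3.9}$$

The two-loop line shape is Eq. (2.3) with

$$\lambda(k,s)=\Gamma(Q)[1+F(\sigma)],\qquad F(\sigma)=\lim_{S\to\infty}\Big\{F_\infty(S)-\int d\mathcal N\Big[\frac1{E+\sigma}-\frac1{E+S}\Big]\Big\}.\tag{3.10}$$

To find the half width, put $y=\omega/\omega_0$ and $\delta=F(iyE_k)-F(0)$. The normalized spectrum is $\mathrm{Re}\,(1+iy+\delta)^{-1}$. Near $y=1$ it equals $\frac12[1-(y-1)-\mathrm{Im}\,\delta]$ to first order. Hence

$$\boxed{\;\omega_c(k,\xi)=\frac{k^2\,\Gamma(Q)}{\chi(k)}\Big[1+F(0)-\int d\mathcal N\,\frac{E_k}{E^2+E_k^2}\Big]\;}\tag{3.11}$$

The couplings are taken at the scale $Q$, and $\chi(k)$ in the prefactor is the full static function. The last term is the narrowing caused by the non-Lorentzian shape. It is of order $x^2$ for $x\to0$, so the central part of the hydrodynamic line stays Lorentzian.

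Equation (3.11) differs from Ref. [4] already in one-loop order. At the scale $\mu^2=k^2+\kappa^2$ used there, Eq. (3.2) gives the factor

$$1-\frac g{16}\big[-2+6x^{-2}-6x^{-4}\ln(1+x^2)\big].$$

The bracket in Ref. [4] is $-5+6x^{-2}\ln(1+x^2)$. That is what Eq. (2.4) gives if $\sin^2\theta$ is replaced by its mean value $1-1/d$. The two agree at $x=0$.

### B. The limit of high frequencies

Let $\ell$ be the length whose relaxation rate is $\omega$, and let $q_0=\max(k,\kappa)$. For $q_0\ell\ll1$ we show that, to all orders,

$$\boxed{\;C(k,\omega)\simeq\frac{2k^2}{\omega^2}\,\mathrm{Re}\Big[\frac{\mathcal K(k,\xi)}{\bar\eta_c(s)}+\lambda_c(s)\Big]_{s=-i\omega}\;}\tag{3.12}$$

Here $\mathcal K$ contains the exact $\chi$, and $\bar\eta_c(s)$ is the exact complex viscosity at zero wave vector at the critical point. The function $\lambda_c$ depends on neither $k$ nor $\xi$.

*Symmetries.* By the continuity equation, $\omega^2C/k^2$ is the longitudinal correlation function of the current of $\phi$. We couple a source $\mathbf A$ to this current, which replaces $\nabla\tilde\phi$ by $\nabla\tilde\phi+\mathbf A$ in the dynamic functional. (Tildes denote response fields.) The functional has three symmetries, of which the last two are familiar from turbulence [16].

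(a) It is even under the joint reversal of $\phi$, $\tilde\phi$ and $\mathbf A$.

(b) It is invariant under uniform time dependent shifts of $\tilde{\mathbf v}$, because the force in Eq. (2.1) is a divergence.

(c) If all fields are translated by $\mathbf X(t)$ and $\dot{\mathbf X}$ is added to $\mathbf v$, it changes only by $\int\mathbf A\cdot\dot{\mathbf X}\,\phi$.

The variation in (c) is linear in the fields. It is therefore also the variation of the vertex functional.

*Regions.* Lines with momentum of order $1/\ell$ are expanded in the small quantities and shrink to local vertices. So do order parameter lines with momentum of order $q_0$ and frequency of order $\omega$, since their expansion is polynomial in the momentum. Two kinds of lines remain:

- *Slow* lines have small momentum and small frequency.
- *Fast* lines are velocity lines with small momentum and frequency of order $\omega$. They are not local, because they keep the factor $1/q^2$.

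The fast lines are what distinguishes a liquid from a magnet. Vertices without sources or fast legs are those of the original model. By frequency conservation, every other vertex has $N_A+N_v\ge2$, where $N_A$ counts sources and $N_v$ counts fast legs.

*Power counting.* In $d=4$ we assign one power of $q_0$ to each gradient, each fast leg and each slow $\phi$. We assign two powers to each source and to $\kappa^2$. The other slow fields and slow time derivatives carry at least three. If a vertex has total weight $n$, a diagram scales as $\prod(q_0\ell)^{n-4}$, up to logarithms, with the product taken over its vertices.

By (b), every fast $\tilde{\mathbf v}$ carries a gradient. For a fast $\mathbf v$, write $\mathbf v=\partial_t\mathbf w$. By (c), an undifferentiated $\mathbf w$ can occur in only two ways. One is the vertex $\mathbf A\cdot\mathbf v\,\phi$, whose coefficient is exactly one. The other is through the translation $\mathbf w\cdot\nabla$ of a field in a vertex with one leg fewer.

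By induction on $N_v$, every vertex other than $\mathbf A\cdot\mathbf v\,\phi$ has at least $N_v$ gradients. It therefore has $n\ge2(N_A+N_v)\ge4$. Symmetry (a) and isotropy exclude $n=5$. For $n=4$ they leave only

$$\mathbf A^2,\qquad\mathbf A\cdot\mathbf v\,\phi,\qquad\nabla\tilde{\mathbf v}\,\nabla\mathbf v,\qquad(\nabla\tilde{\mathbf v})^2,$$

since causality forbids $(\nabla\mathbf v)^2$.

*Summation.* The last two vertices are the two-point vertex functions of the velocity at $\kappa=0$ and $q\to0$. By the fluctuation-dissipation theorem they sum to the fast correlation function $2\,\mathrm{Re}(1/\bar\eta_c)\,\mathcal T/q^2$.

The vertex $\mathbf A^2$ gives a term independent of $k$ and $\xi$, which we call $2\,\mathrm{Re}\,\lambda_c$. The only other diagram consists of two vertices $\mathbf A\cdot\mathbf v\,\phi$ joined by one fast line. That line does not depend on the slow frequency at this order, so the two slow fields are at equal times. All slow subdiagrams then add up to $\chi(\mathbf k-\mathbf q)$. This establishes Eq. (3.12).

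The argument holds at any density in the one-phase region, since a uniform part of $\phi$ drops out by $\mathbf k\cdot\mathcal T(\mathbf k)=0$. By analyticity in $s$, the bracket in Eq. (3.12) is also the large-$s$ form of $\lambda(k,s)$. Equation (3.6) confirms this explicitly in two-loop order.

The corrections have $n\ge6$ and are of relative order $(q_0\ell)^2$ times logarithms. At the fixed point the leading one comes from the energy operator $\phi^2$ and is of order $(q_0\ell)^{d-1/\nu}$.

Asymptotically $\bar\eta_c\propto s^{-x_\eta/z}$ and $\lambda_c\propto s^{-x_\lambda/z}$, with $z=d+x_\eta$. The first term of Eq. (3.12) dominates, and

$$C(k,\omega)\propto\omega^{-1-d/z},\qquad 1-C(k,t)/\chi\propto t^{d/z}\quad(\omega_ct\ll1).\tag{3.13}$$

The wing thus falls more slowly than that of a Lorentzian. The scaling argument used for ferromagnets, which takes the wing to be proportional to $k^2$, yields only the subleading term $\omega^{-2-x_\lambda/z}$.

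### C. The crossover behavior

Let $Z_\phi$ be the static field renormalization, with $d\ln Z_\phi/d\ln\mu=u^2/24$. Then $g=K_dZ_\phi\mu^{-\epsilon}/\Gamma\bar\eta$. Equation (3.7) gives the flow

$$\begin{aligned}\gamma_\lambda&\equiv-\frac{d\ln\Gamma}{d\ln\mu}=\frac{3g}4+\frac{cg^2}{32},\qquad \gamma_\eta\equiv-\frac{d\ln\bar\eta}{d\ln\mu}=\frac g{24}+\frac{5g^2}{384},\\ \frac{d\ln g}{d\ln\mu}&=-\epsilon+\frac{u^2}{24}+\gamma_\lambda+\gamma_\eta .\end{aligned}\tag{3.14}$$

With $u^*=2\epsilon/3$ and $b=3(33\ln2-20)/361=0.02388$, the fixed point is

$$g^*=\frac{24\epsilon}{19}\Big[1-\Big(\frac1{54}+b\Big)\epsilon\Big],\qquad x_\eta=\frac\epsilon{19}\Big[1+\Big(\frac{15}{38}-\frac1{54}-b\Big)\epsilon\Big].\tag{3.15}$$

At $\epsilon=1$ this gives $z=3.0712$, the known two-loop value [6]. The agreement checks the vertex (3.3) and the two-loop poles.

Equations (3.11) and (3.14) describe the crossover of the width, with the same non-universal dynamic parameters as in one-loop order. At the fixed point they give its scaling function through order $\epsilon^2$.

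In the wing, $L$ is large and must be resummed. The poles of $\mathcal K$ do not depend on $k$ or $\xi$. We subtract them at the scale $\mu$ and move them into $\lambda_c$. The subtracted integral obeys

$$\frac{d\mathcal K_R}{d\ln\mu}=\tfrac34K_dZ_\phi\mu^{-\epsilon}=\tfrac34\,g\,\Gamma\bar\eta$$

and vanishes at $\mu=Q$. Both statements hold up to terms of order $u^2$.

Now choose $\mu=M$, with $m^4=sZ_\phi(M)/2\Gamma(M)$ in Eq. (3.5). Then $\bar\eta_c=\bar\eta(M)$ and $\lambda_c=\Gamma(M)$, up to second-order terms without logarithms. Equation (3.12) becomes

$$\lambda(k,s)\simeq\Gamma(M)+\frac3{4\bar\eta(M)}\int_Q^M\frac{d\mu}\mu\,g(\mu)\Gamma(\mu)\bar\eta(\mu).\tag{3.16}$$

This sums all leading and next-to-leading logarithms along any trajectory of the flow. Its expansion to order $g^2$ reproduces Eq. (3.8). For $g\to0$ it reduces to the constant van Hove coefficient.

At the fixed point the integrand is a power, and

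$$\frac{\lambda(k,s)}{\lambda(k,0)}\simeq a\Big(\frac s{s_k}\Big)^{x_\eta/z}+(1-a)\Big(\frac s{s_k}\Big)^{-x_\lambda/z},\qquad s_k=2e^{5/3}\,\frac{Q^4}{E_k}\,\omega_0.\tag{3.17}$$

At $T_c$ the scale is $s_k=2e\,\omega_0$. The amplitude is universal:

$$a=\frac{3g^*}{4(x_\lambda+x_\eta)}=\frac{18}{19}\Big[1-\frac{3(33\ln2-20)}{361}\,\epsilon\Big]+O(\epsilon^2).\tag{3.18}$$

At $\epsilon=1$ the two amplitudes are $0.925$ and $0.075$.

In lowest order $ax_\eta=(1-a)x_\lambda$, so the logarithms generated by the two powers cancel. This explains why a one-loop calculation sees a Lorentzian, although both exponents are of order $\epsilon$.

## IV. Consequences for experiments

The leading term of Eq. (3.12) can be used directly in $d=3$, under the usual assumption that the operator expansion continues to $\epsilon=1$. Its ingredients are measured independently: $\chi$ by static scattering and $\bar\eta_c$ by viscometry. The relation resembles the one used in microrheology [17], with the critical fluctuations as the probe.

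At $T_c$ we have $\chi\propto k^{-2+\eta}$. A Feynman parameter then gives

$$\frac{k^2\mathcal K}{\chi}=\frac{k^3}{8\pi}\,\frac{\Gamma(\frac{1-\eta}2)\,\Gamma(\frac{3+\eta}2)}{\Gamma(1-\frac\eta2)\,\Gamma(2+\frac\eta2)}=\frac{k^3}{16}\,\frac{1+\eta}{1+\eta/2}\,\frac{\tan(\pi\eta/2)}{\pi\eta/2}.\tag{4.1}$$

With $\eta=0.0363$ [18], the leading term of the wing is

$$\frac{C(k,\omega)}{\chi(k)}\simeq1.019\,\frac{k_BT\,k^3}{8\,\omega^2}\,\mathrm{Re}\,\frac1{\bar\eta_c(-i\omega)}.\tag{4.2}$$

No adjustable amplitude appears. The measured value $x_\eta=0.069$ [5] gives a decay as $\omega^{-1.978}$. The second term decays as $\omega^{-2.29}$ and has relative order $(k\ell)^{0.96}$. It is therefore larger than the neglected corrections, which have relative order $(k\ell)^{1.41}$.

A test requires $\omega_c\ll\omega\ll\bar\eta q_0^2/\rho$, where $\rho$ is the mass density, so that inertia stays negligible. Binary mixtures such as that of Ref. [11], and simulations [8], are suitable. We have not fitted any data.

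## V. The frequency dependent shear viscosity

At zero wave vector, $\bar\eta(\xi,s)-\bar\eta_0=\langle T(s+\mathcal L)^{-1}T\rangle$ per unit volume, where $T=\int d^dx\,\partial_x\phi\,\partial_y\phi$. In first order the coupling $u_0$ only shifts the mass, since its other contributions factorize into angular averages of $p_xp_y$.

Without advection,

$$(s+\mathcal L)^{-1}T=\frac1{2\Gamma_0}\int_pp_xp_yf(p)\,\phi_p\phi_{-p},\qquad f=\frac1{m^4+E_p}.$$

The two-loop term is minus the advective part of Eq. (2.2), evaluated on this function. It equals

$$-\frac1{2\bar\eta_0\Gamma_0^2}\int_p\int_{p'}\chi\chi'\,W\,(p_xp_yf-p'_xp'_yf')^2,\qquad W=\frac{p^2p'^2-(\mathbf p\cdot\mathbf p')^2}{|\mathbf p-\mathbf p'|^4}.$$

Expanding the square and using Eq. (3.1), we obtain

$$\frac{\bar\eta}{\bar\eta_0}=1+\frac{g_0J-g_0^2(I-I')}{d(d+2)},\tag{5.1}$$

where

$$\begin{aligned}J&=\int dp\,p^{d+3}\chi^2f,\qquad I=A_\epsilon\int dp\,p^{d+5}\chi f^2\big\langle(\kappa^2+\beta p^2)^{-\epsilon/2}\big\rangle_\beta,\\ I'&=\int\frac{dp}p\frac{dp'}{p'}(pp')^{-\epsilon}\,hh'\,W_2,\qquad h=p^6\chi f.\end{aligned}\tag{5.2}$$

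$W_2$ is the projection of $W$ on angular momentum two. Let $t\le1$ be the ratio of $p$ and $p'$, and $\theta$ the angle between them. Then $W=(\sum_{n\ge1}t^n\sin n\theta)^2$, and in $d=4$

$$W_2=\frac2{3\pi}\int_0^\pi W\sin\theta\sin3\theta\,d\theta=\frac{5t^4-t^2}{12}.$$

We write $2hh'=h^2+h'^2-(h-h')^2$ and apply Parseval's theorem in $\ln p^2$. This gives

$$I'=w_2\int\frac{dp}p\,p^{-2\epsilon}h^2-\frac1{48}\int\frac{dy}{2\pi}|\hat h(y)|^2\Big[\frac5{4+y^2}-\frac2{1+y^2}\Big].\tag{5.3}$$

Here $\hat h$ is the Fourier transform of $dh/d\ln p^2$, and $w_2=\frac18+O(\epsilon)$ does not depend on $h$.

We need two cases. Subscript $0$ denotes $s=0$, $\kappa=1$, and subscript $c$ denotes $\kappa=0$, $m=1$. With $G(y)=(\pi y/\sinh\pi y)^2$, one finds $|\hat h_0|^2=(1+y^2)G(y)$ and $|\hat h_c|^2=G(y/2)$. The required integrals are

$$\int\frac{dy}{2\pi}\,G=\frac16,\qquad\int\frac{dy}{2\pi}\,\frac{G}{y^2+\alpha^2}=\alpha\psi'(\alpha)-1-\frac1{2\alpha}.$$

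Let $w_0=A_\epsilon\langle\beta^{-\epsilon/2}\rangle_\beta=\frac3{4\epsilon}+\frac18+O(\epsilon)$, and let $B$ be the beta function. Up to terms of order $\epsilon$,

$$\begin{aligned}J_0&=\tfrac12B(3-\tfrac\epsilon2,\tfrac\epsilon2),& J_c&=\frac{\pi/4}{\sin(\pi\epsilon/4)},\\ I_0&=\tfrac{w_0}2B(3-\tfrac\epsilon2,\epsilon)-\tfrac3{64},& I_c&=\tfrac{w_0}4B(2-\tfrac\epsilon2,\tfrac\epsilon2),\\ I'_0&=w_2\big(\tfrac1{2\epsilon}-\tfrac{11}{12}\big)-\tfrac1{48}\big(\tfrac{197}4-5\pi^2\big),\quad& I'_c&=w_2\big(\tfrac1{2\epsilon}-\tfrac14\big)-\tfrac1{48}\big(\tfrac{\pi^2}6-\tfrac74\big).\end{aligned}\tag{5.4}$$

For $I_0$ we used

$$A_\epsilon\big\langle(1+\beta p^2)^{-\epsilon/2}\big\rangle_\beta=w_0(1+p^2)^{-\epsilon/2}-\tfrac38\big[p^{-2}-p^{-4}\ln(1+p^2)\big]+O(\epsilon).$$

The second column of Eq. (5.4) gives

$$\frac{\bar\eta_c}{\bar\eta_0}=1+\frac{g_0M^{-\epsilon}}{24\epsilon}-\frac{g_0^2M^{-2\epsilon}}{64\epsilon^2}\Big[1-\frac{11\epsilon}{12}+O(\epsilon^2)\Big].\tag{5.5}$$

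The bare $M$ contains $\Gamma_0$. Choosing $\mu$ equal to the renormalized $M$, we therefore have $g_0M^{-\epsilon}=g\,[1+19g/24\epsilon-3g/16]$. Requiring Eq. (5.5) to be finite after renormalization yields $Z_\eta$ in Eq. (3.7).

We define the viscoelastic frequency $s_\eta$ by $\bar\eta_c(s_\eta)=\bar\eta(\xi,0)$. Asymptotically this means $\bar\eta_c(s)=\bar\eta(\xi,0)(s/s_\eta)^{-x_\eta/z}$. Put

$$r=J_0/J_c=\exp\Big[-\frac{3\epsilon}4-\frac{(5-\pi^2)\epsilon^2}{32}+O(\epsilon^3)\Big].$$

Solving the defining equation to first order in $g_0$ gives

$$\begin{aligned}\ln\frac{m^4}{\kappa^4}&=-\frac4\epsilon\ln r-\frac{4g_0\kappa^{-\epsilon}}{\epsilon J_0}\big[r^2(I_c-I'_c)-(I_0-I'_0)\big]\\&=3+\frac{5-\pi^2}8\,\epsilon+g_0\kappa^{-\epsilon}\Big[\frac3{4\epsilon}+\frac{389}{96}-\frac{133\pi^2}{288}\Big].\end{aligned}\tag{5.6}$$

The $O(\epsilon)$ parts of $w_0$ and $w_2$ have dropped out. The pole cancels against that of the diffusivity, $D=\Gamma_0\kappa^2[1+g_0\kappa^{-\epsilon}(\frac3{4\epsilon}-\frac1{16})]$. At the fixed point,

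$$\ln\frac{s_\eta\xi^2}{2D}=3-\Big(\frac{17\pi^2}{24}-\frac{885}{152}\Big)\epsilon+O(\epsilon^2)=3-1.169\,\epsilon+O(\epsilon^2).\tag{5.7}$$

At $\epsilon=1$ the correction lowers $s_\eta\xi^2/2D$ from $20.1$ to $6.2$. This is equivalent to multiplying the frequency by $3.2$, in the same direction as the empirical factor 5 of Ref. [4].

The new value is close to the decoupled-mode value $6.8$ [19]. The xenon data require about half of the latter [5], so the discrepancy is reduced but not removed. Das and Bhattacharjee [20] estimated two-loop corrections to the frequency scale in a self-consistent scheme, and also found a shift towards the data.

## VI. Conclusion

We have extended the non-asymptotic theory of the Rayleigh line from a one-loop Lorentzian to the full two-loop spectrum. The half width lies below the zero-frequency rate, and both are given by one positive integral.

In the wing, Galilean invariance removes all vertex corrections. The decoupled-mode structure therefore becomes exact for the leading term, provided that the exact static correlation function and the exact complex viscosity are used. This gives the exponent $1+d/z$ and an amplitude without free parameters. Truncations with frequency independent kinetic coefficients cannot reproduce this wing.

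Two limitations remain. We have not evaluated the convergent integrals in Eqs. (3.10) and (3.11) numerically, so we quote no number for the two-loop shift of the width. The values at $\epsilon=1$ are extrapolations: the correction is small in Eq. (3.18) but large in Eq. (5.7).

## Appendix: Evaluation of $\Sigma_c$

For $k\to0$ the vectors $\mathbf p_i$ form a triangle of area $\mathcal A$. The vector $\mathcal T(\mathbf p_i)\mathbf p_j$ is $2\mathcal A\,\mathbf p_i/p_i^2$ rotated by a right angle in the plane of the triangle, in the same sense for all $i$. Averaging over the direction of $\mathbf k$ gives

$$\Sigma_c=\frac1{6d\,\bar\eta_0^2}\int_{p_1}\int_{p_2}\frac{4\mathcal A^2\,\Phi}{s+\Gamma_0\sum_ip_i^4},\qquad\Phi=\frac1{p_1^2p_2^2p_3^2}\Big|\sum_{\rm cyc}\mathbf p_i\frac{p_j^2-p_l^2}{p_i^4}\Big|^2 .\tag{A1}$$

The subtracted term with $\Pi_c$ is scaleless at $k=\kappa=0$. It is accounted for by continuing Eq. (A1) analytically in $d$.

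Put $p_i^2=Rt_i$ with $t_i=1+\sqrt y\cos(\vartheta+2\pi i/3)$ for $i=1,2,3$, and let $n=1-y$. Then $4\mathcal A^2=3R^2n/4$ and $\sum p_i^4=3R^2(2+y)/2$. The measure is

$$\int_{p_1}\int_{p_2}=\frac{3\pi K_d^2}{8B(\frac12,\frac{d-1}2)}\Big(\frac34\Big)^{d/2-1}\int_0^\infty R^{d-1}dR\int_0^1dy\;n^{(d-3)/2}\,\langle\cdots\rangle_\vartheta .$$

Integrating over $R$ gives, up to relative order $\epsilon^2$,

$$\frac{\Sigma_c}{\Gamma_0}=\frac{9g_0^2m^{-2\epsilon}}{256\,\epsilon}\Big[1+\epsilon\Big(\frac34-\frac{\ln3}2\Big)\Big]\int_0^1dy\,\Big[\frac{3(2+y)}{4n}\Big]^{\epsilon/2}\frac{\Psi}{2+y},\tag{A2}$$

where $\Psi=\frac13n^{3/2}\langle\Phi\rangle_\vartheta$ at $R=1$.

At fixed $y$ the first two symmetric functions of the $t_i$ are $3$ and $e_2=3/\zeta$, with $\zeta=4/(4-y)$. The symmetric function $\Phi$ is then a polynomial of degree four in $1/t_1t_2t_3$ without constant term. Hence

$$\Phi=\sum_{j=1}^4\alpha_j\sum_it_i^{-j},$$

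and the $\alpha_j$ are the Laurent coefficients at $t\equiv t_1=0$. Put $P=t_2t_3=e_2-3t+t^2$ and $\Delta=(t_2-t_3)^2=(3-t)^2-4P$. Expanding the square in Eq. (A1) gives

$$\Phi=\frac{\Delta}{t^4P}+\frac{\Delta\,(3-2t)(3e_2-9+t^2)}{t^3P^3}+\frac{9(2e_2-9)(e_2-3)}{t\,e_2^4}+O(t^0).$$

Therefore

$$\begin{aligned}\alpha_4&=3\zeta-4,&\alpha_3&=-9\zeta^3+24\zeta^2-14\zeta,\\ \alpha_2&=-27\zeta^4+66\zeta^3-47\zeta^2+\tfrac{25}3\zeta,\quad&\alpha_1&=-54\zeta^5+141\zeta^4-118\zeta^3+\tfrac{92}3\zeta^2 .\end{aligned}$$

For $j=1,\dots,4$ the averages $n^{3/2}\langle t^{-j}\rangle_\vartheta$ are $n$, $1$, $(3-n)/2n$ and $(5-3n)/2n^2$. Using $n=4/\zeta-3$, we find

$$\Psi=\frac\zeta{2n}+162\zeta^5-666\zeta^4+993\zeta^3-629\zeta^2+\frac{279}2\zeta .\tag{A3}$$

As a check, Eq. (A3) gives $\Psi\simeq9y/4$ for small $y$. The same follows directly from Eq. (A1) for nearly equilateral triangles.

The first term of Eq. (A3) contributes $-\frac4{9\epsilon}(\frac94)^{\epsilon/2}+\frac19\ln\frac98$ to the integral in Eq. (A2). With $\zeta=w/3$, the polynomial contributes

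$$\frac19\int_3^4\frac{12w^4-148w^3+662w^2-1258w+837}{w-2}\,dw=\frac19\Big(\frac{44}3-23\ln2\Big).$$

The terms in $\ln3$ cancel, and

$$\frac{\Sigma_c}{\Gamma_0}=-\frac{g_0^2m^{-2\epsilon}}{64\epsilon^2}\Big[1+\Big(\frac{11}2\ln2-\frac{35}{12}\Big)\epsilon+O(\epsilon^2)\Big].\tag{A4}$$

Substituting $m^{-2\epsilon}=M^{-2\epsilon}[1-5\epsilon/6+O(\epsilon^2)]$ gives the last term of Eq. (3.6).

## References

[1] P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. **49**, 435 (1977).

[2] K. Kawasaki, Ann. Phys. (N.Y.) **61**, 1 (1970).

[3] E. D. Siggia, B. I. Halperin and P. C. Hohenberg, Phys. Rev. B **13**, 2110 (1976).

[4] G. Flossmann and R. Folk, arXiv:cond-mat/0003331.

[5] R. F. Berg, M. R. Moldover and G. A. Zimmerli, Phys. Rev. E **60**, 4079 (1999).

[6] L. Ts. Adzhemyan, A. N. Vasil'ev, Yu. S. Kabrits and M. V. Kompaniets, Theor. Math. Phys. **119**, 454 (1999).

[7] J. V. Roth, Y. Ye, S. Schlichting and L. von Smekal, arXiv:2603.17874.

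[8] C. Chattopadhyay, J. Ott, T. Schäfer and V. V. Skokov, Phys. Rev. Lett. **133**, 032301 (2024); arXiv:2411.15994.

[9] S.-M. Lo and K. Kawasaki, Phys. Rev. A **5**, 421 (1972); **8**, 2176 (1973); F. Garisto and R. Kapral, Phys. Rev. A **14**, 884 (1976).

[10] R. Perl and R. A. Ferrell, Phys. Rev. Lett. **29**, 51 (1972); J. K. Bhattacharjee and R. A. Ferrell, Phys. Rev. A **23**, 1511 (1981).

[11] H. C. Burstyn and J. V. Sengers, Phys. Rev. A **27**, 1071 (1983).

[12] M. Beneke and V. A. Smirnov, Nucl. Phys. B **522**, 321 (1998).

[13] E. Brézin, D. J. Amit and J. Zinn-Justin, Phys. Rev. Lett. **32**, 151 (1974).

[14] A. N. Vasil'ev, Theor. Math. Phys. **122**, 323 (2000).

[15] H. Mori, Prog. Theor. Phys. **33**, 423 (1965); B. J. Ackerson, J. Chem. Phys. **64**, 242 (1976).

[16] L. Canet, B. Delamotte and N. Wschebor, Phys. Rev. E **91**, 053004 (2015).

[17] T. G. Mason and D. A. Weitz, Phys. Rev. Lett. **74**, 1250 (1995).

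[18] F. Kos, D. Poland, D. Simmons-Duffin and A. Vichi, JHEP **08**, 036 (2016).

[19] J. K. Bhattacharjee and R. A. Ferrell, Phys. Rev. A **27**, 1544 (1983).

[20] P. Das and J. K. Bhattacharjee, arXiv:cond-mat/0009301.
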